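\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\Pol}{\operatorname{Pol}}

\begin{document}

\title[Flex spectra of planar Maxwell nets]{Flex spectra and topological phases of planar Maxwell nets}
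\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inverse problem for the geometric flex spectrum is solved for planar Maxwell nets. Such a net determines a lattice polygon $N$ through the perfect matchings of its vertices with its faces. It is shown that if $N$ has an interior lattice point then almost every real Laurent polynomial which has Newton polygon $N$, is singular at $(1,1)$, and has simple real roots along the sides of $N$, defines the geometric flex spectrum of a placement of the net. It follows that every lattice point of $N$, except possibly a vertex, is the Kane--Lubensky polarisation of a placement with trivial RUM spectrum, and that no exception remains when the period is doubled. The interior lattice points are attained by non-crossing placements.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Zero energy modes govern much of the behaviour of network materials (Giddy et al \cite{gid}) and of mechanical metamaterials (Kane and Lubensky \cite{kan-lub}, Lubensky et al \cite{lub}). They are modelled by the first order flexes of a crystal framework $\C$. With surface modes and Weyl modes in view, Badri, Kitson and Power \cite{bkp} introduced the \emph{geometric flex spectrum} $\Gamma(\C)$, which is the set of multifactors of the factor periodic flexes. Its unimodular part is the rigid unit mode (RUM) spectrum $\Omega(\C)$. Kastis and Power \cite{kas-pow} then showed that these flexes, with their polynomially weighted variants, span a dense subspace of the space of all flexes. For a critically coordinated, or \emph{Maxwell}, framework, $\Gamma(\C)$ is the zero set of a single Laurent polynomial, the \emph{crystal polynomial} (Power \cite{pow}).

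Computing this polynomial from a framework is routine. The problem which matters for design is the reverse one. Given only the periodic graph, which spectra occur as the joints are moved?

Recall that a planar Maxwell framework is \emph{gapped} if its RUM spectrum is the single point $(1,1)$. The winding numbers of the crystal polynomial then form a lattice vector, the \emph{polarisation}, which labels the topological phase and determines how many surface modes lie on each side of a boundary wall \cite{kan-lub}. So one asks in particular whether a given graph has a gapped placement, and which phases it supports. These questions have been studied one graph at a time. Polarised phases were found for the kagome net in \cite{kan-lub}. For the square grid with four joints per cell, Weyl points destroy the gap on open sets of placements (Rocklin et al \cite{roc}). Designs with larger cells are sought by numerical optimisation (Azizi et al \cite{azi}).

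We treat these questions for all planar Maxwell nets together. To such a net $G$ we attach a lattice polygon $N$, defined by the perfect matchings of its vertices with its faces. Every crystal polynomial of $G$ is real, is supported in $N$, and is singular at $(1,1)$. The main result, Theorem \ref{t:inverse}, is a converse. If $N$ has an interior lattice point, then almost every real Laurent polynomial which has Newton polygon $N$, is singular at $(1,1)$, and has simple real roots along each side of $N$, is a multiple of the crystal polynomial of a placement of $G$. The condition on the sides is an open one, so crystal polynomials satisfy no further algebraic constraint. For some nets reality of the roots is also necessary (Remark \ref{r:sharp}).

From this we obtain the topological phases. If $\Pol(G)$ is the set of polarisations of gapped placements then, by Theorem \ref{t:phases},
\[
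(N\cap\bZ^2)\setminus\{\text{vertices of }N\}\ \subseteq\ \Pol(G)\ \subseteq\ N\cap\bZ^2 .
\]
Vertices can be missed, but once the period is doubled every lattice point is attained (Corollary \ref{c:supercell}). In particular every such net can be fully polarised, with all the surface modes for a wall lying on one side of it. Interior lattice points are attained by non-crossing placements, while for boundary points our placements may have crossing bars. Weyl points can also be placed near prescribed positions (Corollary \ref{c:weyl}). Finally, a generic placement has an irreducible spectrum and so has no crystal flex spanning set in the sense of \cite{bkp} (Corollary \ref{c:generic}).

The starting point is that the crystal polynomial is the determinant of a dimer model whose weights are differences of bar slopes. This brings in the inverse spectral theory of Kenyon and Okounkov \cite{ken-oko}, Goncharov and Kenyon \cite{gon-ken} and Fock \cite{foc}. We adapt Fock's construction to real singular curves, since it is the singular point that produces the slopes. We also rely on theorems on dimer models due to Beil, Ishii and Ueda \cite{biu}, Ishii and Ueda \cite{ish-ued} and Gulotta \cite{gul}. Dimer weights which sum to zero at every node, and their relation to Markov chains, appear in Kenyon and Sheffield \cite{ken-she} and Kenyon et al \cite{klrr}. Our non-crossing placements are pointed pseudo-triangulations. For finite graphs these were constructed by Haas et al \cite{haa}, and periodic ones were studied by Borcea and Streinu \cite{bor-str}. What is needed here is control of their polarisation.

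The paper is arranged as follows. Section \ref{s:nets} defines the polygon and expresses the crystal polynomial in terms of slopes. Section \ref{s:markov} deals with the interior lattice points. Section \ref{s:inverse} proves the inverse theorem and Section \ref{s:phases} applies it to polarisations and Weyl points. The last section gives examples and two open questions.

\section{Maxwell nets and matching polygons}\label{s:nets}

We write $o=(1,1)$ and $z^\gamma=z_1^{\gamma_1}z_2^{\gamma_2}$ for $z\in\bC_*^2$ and $\gamma\in\bZ^2$.

\begin{defn}
A \emph{planar net} is a connected simple graph $G$ embedded in $\bR^2$, invariant under translation by $\bZ^2$, with finitely many orbits of vertices and edges. Its quotient is a cell decomposition of the torus, with vertex, edge and face sets $V,E,F$. It is a \emph{Maxwell net} if $|E|=2|V|$ and every finite subgraph of $G$ with $v\geq2$ vertices has at most $2v-3$ edges.
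\end{defn}

If the last condition fails then every placement has a finitely supported self-stress and the determinant considered below is identically zero. From now on $G$ is a Maxwell net and $n=|V|=|F|$.

The \emph{rank} of a connected subgraph $H$ of the quotient is the rank of the subgroup of $\bZ^2$ formed by the homology classes of its cycles. Write $v(H)$ and $e(H)$ for its numbers of vertices and edges. Counting in large blocks of the preimage of $H$ shows that
\begin{equation}\label{e:count}
e(H)\leq 2v(H).
\end{equation}
In particular no vertex has degree less than $2$. If $H$ has rank $0$ then it lifts to a finite subgraph of $G$, so $e(H)\leq 2v(H)-3$ unless $H$ is a single vertex.

Let $\X$ be the vector space, of dimension $2n+4$, of maps $p$ from the vertices of $G$ to $\bR^2$ such that $p(v+\gamma)=p(v)+L\gamma$ for some linear map $L$. Call $p$ a \emph{placement} if it is injective and $L$ is invertible. The remaining maps form a countable union of proper algebraic subsets of $\X$. A placement defines a crystal framework $\C=(G,p)$, whose bars are allowed to cross.

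Orient each edge $e\in E$, choose a lift of it, and let $(x_e,y_e)$ be its bar vector. The transfer function $\Psi_p$ of \cite{bkp} is the $2n\times2n$ matrix for which $\Psi_p(z^{-1})$ expresses the flex conditions on velocity fields $u$ with $u(v+\gamma)=z^\gamma u(v)$. Thus $\Gamma(\C)$ is the zero set of $\det\Psi_p(z^{-1})$ in $\bC_*^2$ and $\Omega(\C)=\Gamma(\C)\cap\bT^2$.

\subsection{Weighted bipartite graphs}
Let $B$ be a finite bipartite graph on the torus with equally many white and black nodes, and fix a lift of each node to $\bR^2$. An edge $c=wb$ lifts to an edge which joins the lift of $w$ to the translate of the lift of $b$ by some $\gamma_c\in\bZ^2$. The \emph{height} of a perfect matching $M$ is $h(M)=\sum_{c\in M}\gamma_c$, and the \emph{matching polygon} $N(B)$ is the convex hull of the heights. Changing the lifts translates $N(B)$.

A \emph{weight} is a real function $k$ on the edges. It defines a matrix $K_k(z)$, with rows indexed by white nodes and columns by black nodes, by
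\[
K_k(z)_{wb}=\sum_{c=wb}k_cz^{\gamma_c}.
\]
The determinant is a sum over perfect matchings, and so is supported in $N(B)$. Call $k$ \emph{exact} if
\[
\sum_{c\ni x}k_c=0\quad\text{for every node }x,\qquad\text{and}\qquad\sum_ck_c\gamma_c=0 .
\]
With edges directed from white to black, this says that $k$ is a null-homologous $1$-cycle. The graph $B$ is a \emph{dimer model} if its faces are discs and it has no node of degree $1$. In that case the exact weights are the boundaries $\partial\sigma$ of the real functions $\sigma$ on the faces. A dimer model is \emph{non-degenerate} if every edge lies in a perfect matching.

\begin{defn}
For a lattice polygon $N$ let $\D(N)$ be the vector space of real Laurent polynomials $P$ which are supported in $N$ and satisfy $P(o)=0$ and $\nabla P(o)=0$. The coefficients $a_0,\dots,a_\ell$ of $P$ at the consecutive lattice points of a side form the \emph{side polynomial} $\sum a_jt^j$. Let $\cP(N)$ be the open subset of $\D(N)$ consisting of the polynomials whose Newton polygon is $N$ and whose side polynomials have only simple real roots.
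\end{defn}

\begin{lem}\label{l:exact}
If $k$ is exact then $\det K_k\in\D(N(B))$.
\end{lem}

\begin{proof}
Add all other rows to the first row, and then all other columns to the first column. The first row and column now vanish at $o$, and their common entry $\sum_ck_cz^{\gamma_c}$ vanishes there to second order. So does every term of the determinant.
\end{proof}

\subsection{The radial graph}
A \emph{corner} of $G$ is the sector at a vertex between two consecutive edges. If the corner $c$ is swept out anticlockwise from the edge $c^-$ to the edge $c^+$, we call these its first and second edges.

\begin{defn}
The \emph{radial graph} $R$ of $G$ has black nodes $V$, white nodes $F$, and one edge for each of the $4n$ corners. The \emph{polygon of $G$} is $N=N(R)$.
\end{defn}

The radial graph is a dimer model with one quadrilateral face for each edge of $G$. Its exact weights are therefore the weights
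\[
(\partial s)_c=s_{c^-}-s_{c^+},\qquad s\in\bR^E.
\]

\begin{prop}\label{p:slopes}
There is a real monomial $\tau(z)\neq0$, independent of $p$, such that $P_p(z)=\tau(z)^{-1}\det\Psi_p(z^{-1})$ satisfies
\[
P_p=\Big(\prod_{e\in E}x_e\Big)\det K_{\partial s},\qquad s_e=y_e/x_e,
\]
whenever all the $x_e$ are nonzero. In particular $P_p\in\D(N)$ for all $p\in\X$.
\end{prop}

\begin{proof}
Let $d_0(z):\bC^V\to\bC^E$ and $d_1(z):\bC^E\to\bC^F$ be the coboundary maps on cochains with multifactor $z$, and let $S$ be the diagonal matrix of slopes $s_e$. After ordering the columns and dividing row $e$ by $x_e$, the matrix $\Psi_p(z^{-1})$ becomes $[\,d_0\mid Sd_0\,]$.

For $z\neq o$ the cohomology of the torus with multifactor $z$ vanishes, so $0\to\bC^V\to\bC^E\to\bC^F\to0$ is exact. Hence there is a scalar $\tau_0(z)\neq0$ with
\[
\det[\,d_0\mid A\,]=\tau_0(z)\det(d_1A)
\]
for all $2n\times n$ matrices $A$. The function $\tau_0$ is a real rational function with no zeros or poles on $\bC_*^2\setminus\{o\}$, so it is a monomial. When a face is traversed anticlockwise, a corner $c$ is entered along $c^+$ and left along $c^-$. Thus $d_1Sd_0=-K_{\partial s}$, which gives the formula. The last assertion follows from Lemma \ref{l:exact} and continuity.
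\end{proof}

We call $P_p$ the \emph{crystal polynomial} of $p$.

\begin{defn}
A placement $p$ is \emph{gapped} if $P_p$ has no zero on $\bT^2\setminus\{o\}$. Its \emph{polarisation} is then $\kappa=(\kappa_1,\kappa_2)$, where $\kappa_1$ and $\kappa_2$ are the winding numbers of $P_p(t,-1)$ and $P_p(-1,t)$ for $|t|=1$. The same terms are used for any Laurent polynomial.
\end{defn}

Up to sign and a choice of origin, $\kappa$ is the invariant of \cite{kan-lub}. Let $u\in\bZ^2$ be primitive and let $\zeta\in\bT^2$ be such that the circle $(\zeta_1t^{u_1},\zeta_2t^{u_2})$, $|t|=1$, avoids $o$. The winding number of $P_p$ on this circle is $u\cdot\kappa$. By the argument principle it lies between the extreme values of $u$ on $N$. Therefore
\begin{equation}\label{e:inN}
\Pol(G)\subseteq N\cap\bZ^2 .
\end{equation}
If $P_p$ has Newton polygon $N$ and $\zeta$ is generic, then $P_p(\zeta_1t^{u_1},\zeta_2t^{u_2})$ has $u\cdot\kappa-\min_Nu$ zeros with $0<|t|<1$ and $\max_Nu-u\cdot\kappa$ zeros with $|t|>1$. These zeros give the surface modes on the two sides of a wall normal to $u$. When $\kappa$ lies on the boundary of $N$, one of the two numbers vanishes for a suitable wall, and the placement is \emph{fully polarised}.

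\begin{rem}\label{r:hollow}
Our standing hypothesis will be that $N$ has an interior lattice point. Otherwise $N$ has lattice width at most $1$ or is twice a unimodular triangle \cite{rab}. In the first case, in suitable coordinates, $P_p$ is a monomial times $A(z_1)+z_2A'(z_1)$, and the singularity at $o$ forces $A(1)=A'(1)=0$, where $A$ and $A'$ are Laurent polynomials. Every RUM spectrum then contains a circle. So, with one possible exceptional polygon, the hypothesis is necessary for a gapped placement to exist.
\end{rem}

\section{Markov weights and pseudo-triangulations}\label{s:markov}

In this section $N$ has an interior lattice point.

\begin{lem}\label{l:hall}
The radial graph $R$ is non-degenerate.
\end{lem}

\begin{proof}
Let $U$ be a nonempty proper subset of $V$ and let $\Phi$ be the set of faces with a corner at a vertex of $U$. By Hall's theorem it suffices to show that $|\Phi|>|U|$. Let $X$ be the subcomplex of the torus formed by the cells whose closures miss $U$. It has $n-|U|$ vertices and $n-|\Phi|$ faces, so
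\[
|\Phi|-|U|=\sum_Y\big(2v(Y)-e(Y)-\chi(Y)\big),
\]
where $Y$ runs over the components of $X$. Since $Y$ is not the whole torus, $\chi(Y)\leq1-\rho$, where $\rho$ is the rank of $Y$. By \eqref{e:count} and the count for rank $0$, the summand is positive if $\rho$ is $0$ or $2$, and is nonnegative if $\rho=1$.

Suppose that $|\Phi|=|U|$. Then all components have rank $1$. Let $\gamma\neq0$ be the class of a cycle in $X$. Every perfect matching pairs the faces of $X$ with all the vertices of $X$. So each cycle in the symmetric difference of two matchings lies in $X$ or is disjoint from $X$. Disjoint cycles on a torus have parallel classes, so in either case its class is parallel to $\gamma$. Hence $N$ lies in a line, a contradiction.
\end{proof}

\begin{defn}
A weight on a dimer model is a \emph{Markov weight} for the perfect matching $M$ if it is exact, positive on $M$, and negative on all other edges.
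\end{defn}

\begin{lem}\label{l:markov}
Let $B$ be a non-degenerate dimer model and let $\kappa$ be an interior lattice point of $N(B)$. Then some perfect matching has height $\kappa$, and every such matching has a Markov weight.
\end{lem}

\begin{proof}
Write $\kappa$ as a convex combination of the heights of all the perfect matchings, with positive coefficients. The same combination of their indicator functions is a weight $\theta$ with $0<\theta_c<1$, with sum $1$ at each node, and with $\sum\theta_c\gamma_c=\kappa$. If $h(M)=\kappa$ then $1_M-\theta$ is a Markov weight.

To find $M$, add an integer cycle to any perfect matching to get an integer weight $m$ with node sums $1$ and $\sum m_c\gamma_c=\kappa$. Then $\theta-m=\partial\sigma$ for some $\sigma$. Let $\sigma'$ be the fractional part of $\sigma$. The weight $\theta-\partial\sigma'=m+\partial(\sigma-\sigma')$ is integer valued and greater than $-1$, with node sums $1$. So it is the indicator function of a perfect matching, which has height $\kappa$.
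\end{proof}

\begin{lem}\label{l:perron}
Let $k$ be a Markov weight on $R$ for the matching $M$.
\begin{enumerate}[(i)]
\item The polynomial $\det K_k$ is gapped, with polarisation $h(M)$.
\item The submatrix of $K_k(o)$ on the nodes of any proper subset of $M$ is invertible.
\end{enumerate}
\end{lem}

\begin{proof}
Direct the edges of $M$ from black to white and the other edges from white to black. Then $|k|$ is a strictly positive circulation, so $R$ is strongly connected. Use $M$ to identify faces with vertices. For $c=wb\in M$, divide row $w$ by $k_c$ and column $b$ by $z^{\gamma_c}$. This turns $K_k(z)$ into $I-A(z)$, where $A(o)$ is an irreducible stochastic matrix which dominates $|A(\zeta)|$ entrywise for $\zeta\in\bT^2$. Proper principal submatrices of $A(o)$ have spectral radius less than $1$, and (ii) follows.

Suppose that $K_k(\zeta)$ is singular, with $\zeta\in\bT^2$. A kernel vector is a function $f$ on the vertices of $G$ with multifactor $\zeta$. On each face its value at the matched corner is a convex combination, with positive coefficients, of its values at the other corners. The periodic function $|f|$ attains its maximum, and by strong connectivity it does so at every vertex. Hence $f$ is constant on every face. So $f$ is constant and $\zeta=o$. Finally, $\det(I-tA(\zeta))\neq0$ for $0\leq t<1$, so $\det(I-A)$ has zero winding numbers. This proves (i).
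\end{proof}

The next lemma shows that generic slopes can be realised. It is a direction network count of the kind used by Malestein and Theran \cite{mal-the}.

\begin{lem}\label{l:realise}
For a dense set of $s\in\bR^E$ there is $p\in\X$ with $x_e\neq0$ and $y_e=s_ex_e$ for all $e\in E$.
\end{lem}

\begin{proof}
We first show that a connected subgraph $H$ of rank $1$ has $e(H)\leq2v(H)-2$. Choose $\zeta\in\bT^2\setminus\{o\}$ with $\zeta^\gamma=1$ for all cycle classes $\gamma$ of $H$. The rows of $d_0(\zeta)$ indexed by $H$ have rank at most $v(H)-1$. So, for any slopes, the corresponding rows of $[\,d_0\mid Sd_0\,]$ have rank at most $2v(H)-2$ at $\zeta$. By Lemmas \ref{l:hall}--\ref{l:perron} there are slopes for which this matrix is invertible at $\zeta$, and the claim follows.

Let $\X_s$ be the subspace of $\X$ defined by the $2n$ equations $y_e=s_ex_e$, so that $\dim\X_s\geq4$. Let $E_0(s)$ be the set of edges for which $x_e$ vanishes on all of $\X_s$. If the lemma fails then, since these conditions are semialgebraic, $E_0(s)$ equals a fixed nonempty set $E_0$ on an open set of slopes. Consider the pairs $(s,p)$ with $s$ in this open set, $p\in\X_s$, and $x_e\neq0$ for $e\notin E_0$. They form a semialgebraic set of dimension at least $2n+4$.

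Suppose that the graph formed by $E_0$ has $v_0$ vertices and $j$ components, and that its cycle classes generate a group of rank $\rho$. The maps $p$ which give the edges of $E_0$ zero length form a subspace of codimension $2(v_0-j+\rho)$. Also $p$ determines $s_e$ for $e\notin E_0$. Comparing dimensions gives
\[
|E_0|\geq2(v_0-j)+2\rho .
\]
But components of rank $0$, $1$ and $2$ with $v$ vertices have at most $2v-3$, $2v-2$ and $2v$ edges respectively, and at most one component has rank $2$. Summing gives $|E_0|<2(v_0-j)+2\rho$ in every case, a contradiction.
\end{proof}

A \emph{pointed pseudo-triangulation} is a non-crossing placement in which every vertex has an angle greater than $\pi$ and every face has exactly three angles less than $\pi$. The following angle count is in the spirit of Gortler, Gotsman and Thurston \cite{ggt} and Streinu \cite{str}.

\begin{lem}\label{l:noncross}
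Let $p$ be a placement with no vertical bars, with slopes $s$. If $\partial s$ is a Markov weight then $p$ is a pointed pseudo-triangulation.
\end{lem}

\begin{proof}
Let $M$ be the matching and put
\[
\theta_c=\arctan s_{c^+}-\arctan s_{c^-}+\pi1_M(c).
\]
Then $0<\theta_c<\pi$, and these numbers sum to $\pi$ at each vertex and at each face. The anticlockwise angle at $c$ from the bar $c^-$ to the bar $c^+$ is either $\theta_c$ or $\theta_c+\pi$. Call $c$ \emph{convex} or \emph{reflex} accordingly. The angles at a vertex sum to a multiple of $2\pi$, so each vertex has at least one reflex corner.

Traverse a face anticlockwise in $G$. The bar vector turns through $-\theta_c$ at a reflex corner and through $\pi-\theta_c$ at a convex one. The total is a multiple of $2\pi$, so the number of convex corners is odd. If there were only one, the bar vectors would lie in an open half-plane and could not sum to zero. So each face has at least three. There are $4n$ corners in all. Hence each vertex has exactly one reflex corner and total angle $2\pi$, and each face has exactly three convex corners and total turning $2\pi$.

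The boundary of a face therefore consists of three chains, any two of which are consecutive. Let one chain end at the convex corner $q$ where the next begins. The bar vectors of the first, followed by the negatives of those of the second, turn strictly clockwise through a total angle less than $\pi$. So both chains are simple, and they lie in cones with apex $q$ which meet only at $q$. Thus each face is drawn as a simple, positively oriented polygon.

Extend $p$ equivariantly to the plane, mapping each face homeomorphically onto its polygon. The extension is a local homeomorphism along the edges, by the orientations, and at the vertices, by the angle sums. It induces a covering map of tori which is an isomorphism on fundamental groups. So it is a homeomorphism.
\end{proof}

\begin{thm}\label{t:interior}
Every interior lattice point of $N$ is the polarisation of a gapped placement of $G$ which is a pointed pseudo-triangulation.
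\end{thm}

\begin{proof}
By Lemmas \ref{l:hall} and \ref{l:markov} there is a matching of the given height with a Markov weight $\partial s$. Being Markov for this matching is an open condition on $s$. By Lemma \ref{l:realise} it holds for the slopes of some $p\in\X$, and after a perturbation $p$ is a placement. Now apply Proposition \ref{p:slopes} and Lemmas \ref{l:perron} and \ref{l:noncross}.
\end{proof}

\section{Crystal polynomials and the geometric flex spectrum}\label{s:inverse}

A \emph{zigzag path} in a dimer model is a closed path which turns maximally right at white nodes and maximally left at black nodes. Each edge is traversed by zigzag paths once in each direction. We use the following known results.

\begin{thm}\label{t:known}
Let $B$ be a non-degenerate dimer model for which $N(B)$ is two-dimensional. Suppose that no edge can be deleted without changing $N(B)$. Then the following hold.
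\begin{enumerate}[(i)]
\item The two zigzag paths through any edge are distinct.
\item Each vertex of $N(B)$ is the height of exactly one perfect matching.
\item The zigzag paths can be assigned to the sides of $N(B)$, with $\ell$ paths for a side of lattice length $\ell$, in such a way that the class of each path $\alpha$ is a primitive vector parallel to its side, and $|M\cap\alpha|$ is greatest exactly when $h(M)$ lies on that side.
\end{enumerate}
\end{thm}

Indeed, by \cite[Theorem 1.3]{biu}, a dimer model with a two-dimensional polygon can be made \emph{cancellative} by removing edges, without changing the polygon. So $B$ is cancellative. By \cite[Theorem 1.1]{ish-ued}, a non-degenerate cancellative model is \emph{properly ordered}: the zigzag paths through each node have distinct nonzero classes, in the same cyclic order as the paths themselves. This gives (i). For properly ordered models, (ii) and (iii) are \cite[Theorems 3.7 and 3.3, Lemma 3.5]{gul}.

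\begin{lem}\label{l:reduce}
Suppose that $N$ is two-dimensional. Then $R$ has a spanning subgraph which is the disjoint union of a dimer model $B$, satisfying the hypotheses of Theorem \ref{t:known}, and a set $M_0$ of isolated edges, such that $N(B)$ is a translate of $N$.
\end{lem}

\begin{proof}
Take a minimal spanning subgraph with matching polygon $N$. Each of its edges lies in one of its perfect matchings, and $N$ is the Minkowski sum of the polygons of its components. It contains two cycles with independent classes. These meet, and so lie in a single component $B$, whose faces are therefore discs. Any other component is disjoint from both cycles, so all its cycles are null-homologous and its polygon is a point. By minimality it is a single edge. Finally, $B$ is connected, has more than one edge, and has every edge in a perfect matching, so it has no node of degree $1$.
\end{proof}

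\begin{lem}\label{l:irred}
If a lattice polygon $N$ has an interior lattice point then $\cP(N)$ is nonempty, and the polynomials which are irreducible over $\bC$ are dense in it.
\end{lem}

\begin{proof}
Take the interior point to be $0$. Let $\xi\in\bR^2$ minimise the coercive function $\sum c_\gamma$, where $c_\gamma=\exp(\xi\cdot\gamma-|\gamma|^2)$ and $\gamma$ runs over $N\cap\bZ^2$. Then $\sum c_\gamma\gamma=0$, so $\sum c_\gamma(z^\gamma-1)\in\D(N)$. Its side coefficients are positive and satisfy $a_j^2>4a_{j-1}a_{j+1}$, which implies that the roots are real and simple \cite{kur}.

Write $|A|$ for the number of lattice points of a lattice polygon or segment $A$, and $b(A)$ for its lattice perimeter, a segment being counted twice. By Pick's formula $|A|=\area A+b(A)/2+1$. Also $i(A)=\area A-b(A)/2+1$ counts the interior lattice points of a polygon, and is at most $0$ for a segment. Let $N=N_1+N_2$, with neither summand a point, and let $\mu=\area N-\area N_1-\area N_2$ be the mixed area. Then
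\[
|N|=|N_1|+|N_2|+\mu-1,\qquad i(N)=i(N_1)+i(N_2)+\mu-1 .
\]
If $\mu\leq1$ then one summand has an interior lattice point, and so has lattice width at least $2$. The other contains a lattice segment, so monotonicity of mixed area gives $\mu\geq2$. Thus $\mu\geq2$ in all cases.

A product $P_1P_2$ is singular at $o$ only if both factors vanish there or one is singular there. Either case imposes at least two linear conditions. So the complex products with Newton polygons $N_1,N_2$ which are singular at $o$ form a set of dimension at most $|N_1|+|N_2|-3$. This is less than $|N|-3=\dim\D(N)$. Up to translation there are finitely many decompositions of $N$, and the lemma follows.
\end{proof}

The next proposition is the central step. The divisors $\bd(x)$ in the proof are Fock's discrete Abel map \cite{foc}.

\begin{prop}\label{p:fock}
Let $B$ satisfy the hypotheses of Theorem \ref{t:known} and let $P\in\cP(N(B))$ be irreducible over $\bC$. Then there is an exact weight $k$ on $B$ such that $\det K_k$ is a nonzero multiple of $P$.
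\end{prop}

\begin{proof}
\emph{The curve.} Let $\Sigma$ be the closure of $\{P=0\}$ in the toric surface of $N(B)$. It avoids the fixed points of the torus action, so it is an integral projective Gorenstein curve, defined over $\bR$. Let $g$ be its arithmetic genus, $\omega$ its dualising sheaf, and $\fm$ the ideal sheaf of the singular point $o$.

A side of lattice length $\ell$ gives $\ell$ smooth real points of $\Sigma$ at infinity, one for each root of the side polynomial. Label them, in any order, by the $\ell$ zigzag paths of that side. If $u_\alpha$ is the primitive outer normal to the side of $\alpha$, then
\[
\operatorname{div}z^\gamma=-\sum_\alpha(u_\alpha\cdot\gamma)\,\alpha .
\]

\emph{The Abel map.} For each zigzag path $\alpha$ draw a closed curve which crosses just the edges of $\alpha$, with their white ends on one side and their black ends on the other. Counting signed crossings with the lifts of this curve gives an integer function $d_\alpha$ on the nodes of the universal cover of $B$. For an edge $wb$, the difference $d_\alpha(b)-d_\alpha(w)$ is $1$ if the edge lies on $\alpha$ and $0$ otherwise. Moreover $d_\alpha(x+\gamma)-d_\alpha(x)=u\cdot\gamma$ for a primitive vector $u$ normal to the class of $\alpha$. Summing over a matching gives $|M\cap\alpha|=u\cdot h(M)+\text{constant}$. So $u=u_\alpha$, by Theorem \ref{t:known}(iii).

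Put $\bd(x)=\sum_\alpha d_\alpha(x)\alpha$. For an edge $c=wb$ let $\alpha_c$ and $\beta_c$ be the paths which traverse it from white to black and from black to white. Then $\alpha_c\neq\beta_c$, and
\[
\bd(b)-\bd(w)=\alpha_c+\beta_c,\qquad \bd(x+\gamma)=\bd(x)-\operatorname{div}z^\gamma .
\]
Adding a constant to one function $d_\alpha$, we may assume that $\deg\bd(w)=-1$ and $\deg\bd(b)=1$ for all white and black nodes. Let $\E$ be the set of the degree zero divisors
\[
\bd(w)+\alpha_c=\bd(b)-\beta_c\qquad\text{and}\qquad\bd(w)+\beta_c=\bd(b)-\alpha_c .
\]

\emph{A general divisor.} We claim that there is a divisor $D$ of degree $g-1$, supported on smooth real points, such that none of the sheaves
\begin{equation}\label{e:sheaves}
\cO(D+E')\quad(E'\in\E),\qquad\fm\otimes\cO(D+\bd(b)),\qquad\fm\otimes\omega(-D-\bd(w))
\end{equation}
has a nonzero section. By periodicity these are finitely many conditions. Each sheaf is torsion-free of rank $1$ with Euler characteristic $0$.

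Any such sheaf $\F$ has a twist of degree $0$ with no sections. To see this, add $m$ smooth points, with $m$ so large that $H^1$ vanishes and $h^0=m$. Then subtract $m$ general points, each of which lowers $h^0$ by one. So each condition separately holds for some line bundle $\cO(D)$ of degree $g-1$.

Now fix a point $\alpha$ at infinity. For large $m$, every line bundle of degree $g-1$ is given by a divisor $D=q_1+\dots+q_m-(m-g+1)\alpha$ with the $q_i$ smooth points. By semicontinuity each condition holds on a nonempty Zariski open set of tuples $(q_i)$. The smooth real points are Zariski dense in $\Sigma$, because there is at least one of them. The claim follows.

\emph{The weights.} The sheaves $\cO(D+E')$ have no cohomology, and by Serre duality neither do the sheaves $\omega(-D-E')$. Hence the spaces
\[
H^0\big(\cO(D+\bd(b))\big)\qquad\text{and}\qquad H^0\big(\omega(-D-\bd(w))\big)
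\]
are one-dimensional. Choose real generators $\psi_b$ and $\varphi_w$, viewed as rational functions and rational sections of $\omega$, in such a way that
\[
\psi_{b+\gamma}=z^\gamma\psi_b,\qquad\varphi_{w+\gamma}=z^{-\gamma}\varphi_w .
\]
By \eqref{e:sheaves} and duality, each generates its line bundle at $o$, and at every point $\alpha$ whose path passes through its node.

For an edge $c=wb$ the product $\psi_b\varphi_w$ is therefore a section of $\omega(\alpha_c+\beta_c)$ with simple poles at both points. Let $a_c$ be the nonzero real number such that $a_c\psi_b\varphi_w$ has residue $1$ at $\alpha_c$. By the residue theorem its residue at $\beta_c$ is $-1$. The weight $a$ is periodic.

Fix $w$ and let $f=\sum_{c=wb}a_c\psi_b$. A zigzag path which arrives at $w$ also leaves it, so all the residues of $f\varphi_w$ cancel and $f\varphi_w$ is a section of $\omega$. Since $\varphi_w$ generates its bundle at the possible poles, $f$ is a section of $\cO(D+\bd(w))$. This is a subsheaf of some $\cO(D+E')$, so $f=0$. The same argument at a black node gives a section of $\omega(-D-\bd(b))$, which is likewise zero. With $\psi$ the column and $\varphi$ the row of sections at the chosen lifts, we have shown that
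\begin{equation}\label{e:kernel}
K_a(z)\psi=0,\qquad\varphi K_a(z)=0\qquad\text{on }\Sigma .
\end{equation}
So $P$ divides $\det K_a$. By Theorem \ref{t:known}(ii), $\det K_a$ is nonzero and has the same Newton polygon as $P$. It is therefore a constant multiple of $P$.

\emph{Exactness.} Let $\eta_b=\psi_b(o)$, and let $\xi_w$ be the value of $\varphi_w$ at $o$ relative to a real local generator of $\omega$. These are nonzero real numbers. Put $k_c=\xi_wa_c\eta_b$, so that $\det K_k$ is a nonzero multiple of $P$. Evaluating \eqref{e:kernel} at $o$ shows that $k$ sums to zero at every node.

Lift the $\psi_b$ to regular functions near $o$ in $\bC_*^2$. The entries of $K_a(z)\psi$ are then multiples of $P$, and so vanish to second order at $o$. Differentiating gives
\[
\partial_jK_a(o)\,\eta+K_a(o)\,\partial_j\psi(o)=0,\qquad j=1,2.
\]
Multiply on the left by $\xi$. Since $\xi K_a(o)=0$, we obtain $\sum k_c\gamma_c=0$.
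\end{proof}

\begin{thm}\label{t:inverse}
Let $G$ be a Maxwell net whose polygon $N$ has an interior lattice point. Then the crystal polynomial of every placement lies in $\D(N)$. Conversely, Lebesgue almost every polynomial in the nonempty open set $\cP(N)\subseteq\D(N)$ is a real multiple of the crystal polynomial of a placement of $G$.
\end{thm}

\begin{proof}
The first statement is in Proposition \ref{p:slopes}. Let $\cS$ be the image of the polynomial map
\[
\Theta:\bR\times\X\to\D(N),\qquad(t,p)\mapsto tP_p .
\]
By Proposition \ref{p:slopes} and Lemma \ref{l:realise}, the closure of $\cS$ contains all multiples of $\det K_k$, for every exact weight $k$ on $R$.

Let $P\in\cP(N)$ be irreducible and take $B$ and $M_0$ as in Lemma \ref{l:reduce}. Proposition \ref{p:fock} gives an exact weight $k$ on $B$ whose determinant is $P$ times a nonzero monomial. Extended by zero, $k$ is exact on $R$. By Lemma \ref{l:markov}, applied to $B$, there is a perfect matching $M\supseteq M_0$ of $R$ whose height is an interior point of $N$. By the same lemma, applied to $R$, it has a Markov weight $k'$.

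Consider the exact weight $k+\varepsilon k'$. Divide the rows belonging to the white nodes of $M_0$ by $\varepsilon$ and let $\varepsilon\to0$. The limiting matrix is block triangular. One diagonal block is the matrix of $k$ on $B$. The other is the submatrix of $K_{k'}(z)$ on the nodes of $M_0$, which is invertible at $o$ by Lemma \ref{l:perron}(ii). Hence
\[
\lim_{\varepsilon\to0}\ \varepsilon^{-|M_0|}\det K_{k+\varepsilon k'}
\]
is a nonzero element of $\D(N)$ which is divisible by $P$. As $P$ has Newton polygon $N$, the quotient is a constant. So $P$ lies in the closure of $\cS$, and by Lemma \ref{l:irred} so does all of $\cP(N)$. Since $\cS$ is semialgebraic, $\cP(N)\setminus\cS$ is a null set.

It remains to see that $p$ can be taken to be a placement. Put $\delta=1+\dim\X-\dim\D(N)$. By Sard's theorem, for almost every $P\in\cS$ the fibre $\Theta^{-1}(P)$ is a nonempty manifold of dimension $\delta$. If $Z$ is a proper algebraic subset of $\X$ then almost every fibre meets $\bR\times Z$ in a set of dimension less than $\delta$, by the dimension formula for semialgebraic maps. Countably many such sets cannot cover the fibre, so almost every fibre over $\cS$ contains a placement.
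\end{proof}

\begin{cor}\label{c:generic}
Under the same hypothesis, for all placements outside a proper algebraic subset of $\X$, the crystal polynomial is irreducible and has Newton polygon $N$. These frameworks have no linear structure in their geometric flex spectrum, and have no crystal flex spanning set.
\end{cor}

\begin{proof}
The first two properties define a Zariski open subset of $\X$, which is nonempty by Theorem \ref{t:inverse} and Lemma \ref{l:irred}. Suppose that $P_p$ vanishes on an arc $t\mapsto(\zeta_1e^{itv_1},\zeta_2e^{itv_2})$, with $\zeta\in\bC_*^2$ and $v\in\bR^2\setminus\{0\}$. If the direction of $v$ is irrational then the arc is Zariski dense and $P_p=0$. If it is rational then $P_p$ has a binomial factor. Both are impossible, so there is no linear structure. By \cite[Theorem 4.11]{bkp}, a framework whose geometric flex spectrum is a proper infinite set with no linear structure has no crystal flex spanning set.
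\end{proof}

\begin{rem}\label{r:sharp}
Suppose that $R$ is itself properly ordered, as it is for the square grid with any period. By \cite[Corollary 3.8]{gul}, the matchings on a side of $N$ arise from one matching by switching along any subset of the disjoint zigzag paths of that side. So every side polynomial of $P_p$ is a product of real linear factors. For such nets Theorem \ref{t:inverse} therefore identifies the set of multiples of crystal polynomials with $\cP(N)$, up to a null set.
\end{rem}

\section{Polarisations and the RUM spectrum}\label{s:phases}

Theorem \ref{t:inverse} reduces the construction of gapped placements to that of open sets of gapped polynomials. For $Q\in\D(N)$ and $t\in\bR^2$ the real part of $Q(e^{it_1},e^{it_2})$ is even in $t$ and the imaginary part is odd. So these parts have the forms
\[
-Q_2(t)+O(|t|^4)\qquad\text{and}\qquad-Q_3(t)+O(|t|^5),
\]
where $Q_2$ and $Q_3$ are real forms of degrees $2$ and $3$. Call $Q$ \emph{stably gapped} if it is gapped and $Q_2,Q_3$ have no common real zero other than $0$. Multiplying $Q$ by a monomial $z^\gamma$ adds $(\gamma\cdot t)Q_2$ to $Q_3$, and so preserves this property.

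\begin{lem}\label{l:open}
The stably gapped polynomials with a given polarisation form an open subset of $\D(N)$.
\end{lem}

\begin{proof}
The condition on the two forms is open. Suppose that polynomials converging to a stably gapped $Q$ have zeros in $\bT^2\setminus\{o\}$. These zeros tend to $o$, and we may assume that their arguments $t$ have a limiting direction. Dividing the real and imaginary parts by $|t|^2$ and $|t|^3$ shows that this direction is a common zero of $Q_2$ and $Q_3$, a contradiction. The winding numbers are locally constant.
\end{proof}

\begin{lem}\label{l:extend}
Let $N'\subseteq N$ be two-dimensional lattice polygons. If $\cP(N')$ contains a stably gapped polynomial with polarisation $\kappa$, then so does $\cP(N)$.
\end{lem}

\begin{proof}
One can pass from $N$ to $N'$ by deleting vertices one at a time. So assume that $N$ has a single extra lattice point $\gamma$. Let $Q$ be the given polynomial and choose $r$, supported in $N'$, with the same value and gradient at $o$ as $z^\gamma$. By Lemma \ref{l:open}, $Q+\varepsilon(z^\gamma-r)$ is stably gapped with polarisation $\kappa$ for small $\varepsilon\neq0$.

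A side of $N$ which does not contain $\gamma$ is a side of $N'$, and its roots remain real and simple. On a side which contains $\gamma$, the other lattice points form a vertex or a side of $N'$. The old roots persist, and there is one new root, near $0$ or $\infty$, which must be real.
\end{proof}

\begin{thm}\label{t:phases}
Let $G$ be a Maxwell net whose polygon $N$ has an interior lattice point. The polarisation of any gapped placement is a lattice point of $N$. Conversely, a lattice point $\kappa\in N$ is the polarisation of a gapped placement in each of the following cases.
\begin{enumerate}[(i)]
\item $\kappa$ is an interior point. In this case the placement can be taken to be non-crossing.
\item $\kappa=\kappa'+\kappa''$, where $\kappa'$ and $\kappa''$ are vertices of unimodular lattice triangles $\Delta'$ and $\Delta''$ with $\Delta'+\Delta''\subseteq N$.
\item $\kappa$ is a boundary point which is not a vertex.
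\end{enumerate}
\end{thm}

\begin{proof}
The first statement is \eqref{e:inN}, and (i) is Theorem \ref{t:interior}. For the other cases it suffices, by Lemmas \ref{l:open} and \ref{l:extend} and Theorem \ref{t:inverse}, to find a stably gapped polynomial with polarisation $\kappa$ in $\cP(N')$, for some $N'\subseteq N$.

(ii) Let the vertices of $\Delta'$ be $\kappa'$, $\kappa'+\gamma$ and $\kappa'+\delta$, and put
\[
\ell'=1-az^\gamma-(1-a)z^\delta,\qquad0<a<1 .
\]
Since $\gamma,\delta$ is a basis of $\bZ^2$, the real part of $\ell'$ is positive on $\bT^2\setminus\{o\}$. Near $o$ we have $\ell'=-i\lambda'(t)+q'(t)+O(|t|^3)$, where $\lambda'(t)=(a\gamma+(1-a)\delta)\cdot t$ and $q'$ is a positive definite quadratic form. Define $\ell''$ from $\Delta''$ in the same way, with its own parameter.

For generic parameters $\lambda'$ and $\lambda''$ are independent, and the real linear factors of each side polynomial of $\ell'\ell''$ have distinct roots. The two forms associated with $\ell'\ell''$ are $\lambda'\lambda''$ and $\lambda'q''+\lambda''q'$, which have no common nonzero real zero. So $z^\kappa\ell'\ell''\in\cP(\Delta'+\Delta'')$ is stably gapped with polarisation $\kappa$.

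(iii) Choose lattice coordinates so that $\kappa=0$, the points $(\pm1,0)$ lie in $N$, and $N$ lies in the upper half-plane. Since $N$ has an interior lattice point, it contains a lattice point $(a,j)$ with $j\geq2$. If $j\geq3$, the triangle with vertices $(\pm1,0)$ and $(a,j)$ meets the line at height $2$ in an interval which contains $2j-3\geq j$ consecutive multiples of $1/j$. So in all cases $N$ contains a lattice point at height $2$. After a shear this point is $(1,2)$ or $(0,2)$.

The triangle $\conv\{(\pm1,0),(1,2)\}$ is twice a unimodular triangle, so in the first case (ii) applies. In the second case take $N'=\conv\{(\pm1,0),(0,2)\}$ and
\[
Q=(2-z_1-z_1^{-1})+(1-z_2)^2 .
\]
The base of $N'$ has side polynomial $-1+3t-t^2$ and the other sides are primitive, so $Q\in\cP(N')$. On the torus
\[
Q=4\sin^2(t_1/2)-4e^{it_2}\sin^2(t_2/2),
\]
which vanishes only at $o$. Also $Q_2=t_2^2-t_1^2$ and $Q_3=t_2^3$. Finally $Q(z_1,-1)$ is positive on the unit circle, and $Q(-1,z_2)$ has its roots at $1\pm2i$. So $Q$ is stably gapped with polarisation $0$.
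\end{proof}

For $m\geq1$ let $G_m$ be the same net with period lattice $m\bZ^2$, rescaled to $\bZ^2$. It is again a Maxwell net.

\begin{cor}\label{c:supercell}
Let $G$ be a Maxwell net with a two-dimensional polygon $N$. Let $m\geq2$, with $m\geq3$ if $N$ is a unimodular triangle. Then $G_m$ has polygon $mN$, up to translation, and
\[
\Pol(G_m)=mN\cap\bZ^2 .
\]
\end{cor}

\begin{proof}
The convex combinations of perfect matchings are exactly the nonnegative weights with node sums $1$. Such weights lift to a finite cover. Averaging one on the cover over the deck group changes it by a null-homologous cycle. On a cover of degree $j$ the full lift of a cycle of class $\gamma$ has class $j\gamma$. So the polygon is multiplied by $j=m^2$, and it becomes $mN$ after rescaling.

Triangulate $N$ by unimodular triangles. The polygon $mN$ has an interior lattice point, coming from an interior edge of the triangulation or, when $m\geq3$, from a single triangle. Every lattice point of $mN$ is a sum of $m$ vertices of one triangle, so Theorem \ref{t:phases}(ii) applies to it.
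\end{proof}

A \emph{Weyl point} is a zero of $P_p$ on $\bT^2$ at which the real differential of $P_p:\bT^2\to\bC$ is invertible.

\begin{cor}\label{c:weyl}
Let $G$ be a Maxwell net with a two-dimensional polygon. Let $Z\subset\bT^2$ be a finite set, closed under conjugation, such that none of $\zeta_1,\zeta_2,\zeta_1/\zeta_2$ is real for $\zeta\in Z$. For all large $m$ there are placements of $G_m$ whose RUM spectrum consists of $o$ and $|Z|$ Weyl points, which are arbitrarily close to the points of $Z$.
\end{cor}

\begin{proof}
For $\zeta\in Z$ the real linear relation between $1,\zeta_1,\zeta_2$ gives a polynomial $a+bz_1+cz_2$ with nonzero coefficients. Its zeros on $\bT^2$ are $\zeta$ and $\bar\zeta$, and both are non-degenerate, since a triangle is determined up to reflection by its side lengths. Multiply $4-z_1-z_1^{-1}-z_2-z_2^{-1}$ by one such factor for each conjugate pair. For large $m$ a monomial multiple $Q$ of the product is supported in the interior of $mN$.

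The form $Q_2$ is definite, so polynomials near $Q$ in $\D(mN)$ have no further zeros near $o$. They have one non-degenerate zero near each point of $Z$, and no other zeros on $\bT^2$. If $P\in\cP(mN)$ then $Q+\varepsilon P\in\cP(mN)$ for all $\varepsilon\neq0$. Now apply Theorem \ref{t:inverse}.
\end{proof}

\section{Examples}\label{s:examples}

In the standard placements of the square grid and the kagome net the bars at each joint come in opposite pairs. So every finite subgraph has a vertex of degree at most $2$, and both are Maxwell nets.

\subsection{The square grid}
With one vertex per cell there are four matchings and $N=[0,1]^2$. Every crystal polynomial is a multiple of $(1-z_1)(1-z_2)$, as Remark \ref{r:hollow} predicts. With period $m\geq2$ the polygon is $[0,m]^2$. There are then exactly $(m+1)^2$ polarisations, and the $(m-1)^2$ interior ones occur for pointed pseudo-triangulations. The case $m=2$ is the net studied in \cite{roc}.

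\subsection{The kagome net}
Let $a_1,a_2$ be the period vectors and let the vertices be $A=0$, $B=a_1/2$ and $C=a_2/2$. The faces are the triangles $\{A,B,C\}$ and $\{A,B-a_1,C-a_2\}$ and the hexagon
\[
\{B,\ A+a_1,\ C+a_1,\ B+a_2,\ A+a_2,\ C\}.
\]
There are twelve matchings. Six have height $0$, and the others have heights $\pm a_1$, $\pm a_2$ and $\pm(a_1-a_2)$. Thus $N=\Delta+(-\Delta)$, where $\Delta=\conv\{0,a_1,a_2\}$. By Theorem \ref{t:phases}(ii) all seven lattice points are polarisations, which recovers the unpolarised and polarised phases of \cite{kan-lub}. With period $m$ there are exactly $3m^2+3m+1$ polarisations. Since the sides of $N$ are primitive, almost every element of the four-dimensional space $\D(N)$ defines the geometric flex spectrum of a kagome framework.

\subsection{A net whose vertex phases are absent}
Take the square grid with the period lattice generated by $(1,1)$ and $(1,-1)$. By the covering argument in Corollary \ref{c:supercell}, its polygon is $\conv\{(\pm1,0),(0,\pm1)\}$, up to translation. The space $\D(N)$ is spanned by $2-z_1-z_1^{-1}$ and $2-z_2-z_2^{-1}$. So every crystal polynomial is real on $\bT^2$, and $\Pol(G)=\{0\}$. Thus the exception for vertices in Theorem \ref{t:phases} is needed.

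\begin{rem}
Two questions are left open. The first is to decide exactly which vertices of $N$ are polarisations when the period is not enlarged. The second is whether the boundary lattice points of Theorem \ref{t:phases} can always be attained without crossing bars.
\end{rem}

\end{document}
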